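\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{example}{Example}[section]

\def\R{{\mathbb R}}

\title{Majorization and L\'evy's Conjecture on Cyclic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The formulas of Heron and Brahmagupta are two cases of an expression
which makes sense for any number of sides. A conjecture going back to
Paul L\'evy (1966) asserts that the area of a cyclic polygon always
lies between $e/\pi$ and $1$ times this expression. We prove the
conjecture by showing that the ratio is a Schur-convex function of
the sides. This also gives its exact range for each number of sides,
the cases of equality, and the best bounds when the longest side is
prescribed. The results are then extended to curvilinear polygons,
and the upper bound to skew polygons.
\end{abstract}

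\section{Introduction}

A convex polygon inscribed in a circle is determined by the sequence
of its sides. More precisely, for $n\ge 3$ let
$$
D_n=\left\{a=(a_1,\ldots,a_n)\in\R^n\ \middle|\ 0\le a_i<s
\mbox{ for all } i\right\},
\qquad s=\frac{a_1+\cdots+a_n}{2}\,.
$$
For each $a\in D_n$ there is a convex cyclic polygon with successive
sides $a_1,\ldots,a_n$, and it is unique up to isometry (see
\cite{Pi}). A zero entry stands for a repeated vertex, and at least
three entries are nonzero. We denote the area of this polygon by
$A(a)$. It is classically the largest area which can be enclosed by a
polygon with these sides.

For $n=3$ and $n=4$, the formulas of Heron and Brahmagupta say that
$A(a)$ is equal to
\begin{equation}\label{defP}
P(a)=s^2\prod_{i=1}^n\left(1-\frac{a_i}{s}\right)^{1/2}.
\end{equation}
Nothing so simple holds for larger $n$. Already for pentagons, $A^2$
is an algebraic function of degree $7$ of the sides \cite{Ro}. One
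can nevertheless ask how far $A$ can be from $P$, and consider the
ratio
\begin{equation}
\phi(a)=\frac{A(a)}{P(a)}\,.
\end{equation}
It is unchanged by scaling and by inserting zero entries. For the
regular $n$-gon, its value is
\begin{equation}\label{regular}
\phi_n^0=\frac{1}{n\tan(\pi/n)\,(1-2/n)^{n/2}}\,,
\end{equation}
which tends to $e/\pi=0.865\ldots$ as $n\to\infty$. L\'evy's
conjecture \cite{Le}, as formulated in \cite{Ch1,Ch2,Ch3}, is that
\begin{equation}\label{levy}
\frac{e}{\pi}\le\phi(a)\le 1
\qquad\mbox{for all $n$ and all $a\in D_n$.}
\end{equation}
L\'evy tested it on curvilinear polygons, and Chouikha studied it on
further families \cite{Ch1,Ch2}. The recent preprint \cite{Ch3}
proposes a proof of the left-hand inequality, and of the right-hand
one under an additional condition on the sides.

We shall prove (\ref{levy}) without any restriction, as a consequence
of a monotonicity property. Recall that $b$ is {\it majorized} by
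$a$, written $b\prec a$, if both vectors have the same sum and, for
each $k$, the sum of the $k$ largest entries of $b$ is at most the
corresponding sum for $a$. We show that $\phi$ is Schur-convex on
$D_n$, that is,
\begin{equation}\label{schur}
b\prec a\quad\Longrightarrow\quad \phi(b)\le\phi(a)\,.
\end{equation}
The inequality is strict if $b$ has at least five nonzero entries and
is not a rearrangement of $a$. It follows that
\begin{equation}\label{main}
\frac{e}{\pi}<\phi_n^0\le\phi(a)\le 1\qquad (a\in D_n)\,.
\end{equation}
The value $1$ is attained exactly by triangles and quadrilaterals.
For $n\ge5$, the value $\phi_n^0$ is attained only by the regular
$n$-gon.

Schur-convex functions have been applied to isoperimetric
inequalities for polygons by Zhang \cite{Zh}, and we shall verify
(\ref{schur}) through the usual differential criterion of Schur and
Ostrowski \cite{MOA}. The main point is that for $\phi$, this
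criterion reduces to the Cauchy--Schwarz inequality for two
telescoping sums.

\section{The area of a cyclic polygon}\label{sec:area}

The formulas of this section are classical. Let $R$ be the radius of
the circle, and let $2\theta_i$ be the angle of the arc running from
the first to the second endpoint of the $i$th side. Then
$0\le\theta_i<\pi$, at least three of the $\theta_i$ are positive,
and
\begin{equation}\label{param}
\sum_i\theta_i=\pi\,,\qquad a_i=2R\sin\theta_i\,,\qquad
A=R^2\sum_i\sin\theta_i\cos\theta_i\,.
\end{equation}
We do not assume that the polygon contains the center of the circle,
so one of the $\theta_i$ may exceed $\pi/2$. Conversely, any such
radius and angles define a point of $D_n$. Permuting the angles, we
see that $A$ and $\phi$ are symmetric functions of the sides.

Let us check that $R$ and the $\theta_i$ depend smoothly on $a$. A
tangent vector in the kernel of the differential of
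$(R,\theta)\mapsto a$ satisfies
\begin{equation}\label{kernel}
\sin\theta_i\,dR+R\cos\theta_i\,d\theta_i=0\quad(1\le i\le n)\,,
\qquad \sum_i d\theta_i=0\,.
\end{equation}
If some $\theta_i$ is equal to $\pi/2$, then no other one is, and
(\ref{kernel}) gives successively $dR=0$, $d\theta_j=0$ for $j\ne i$,
and $d\theta_i=0$. Otherwise, (\ref{kernel}) implies
$$
dR\,\sum_i\tan\theta_i=0\,.
$$
The sum is positive if all the angles are smaller than $\pi/2$. If,
say, $\theta_1>\pi/2$, it is equal to
$$
\tan\theta_2+\cdots+\tan\theta_n-\tan(\theta_2+\cdots+\theta_n)\,,
$$
which is negative, since $\theta_2+\cdots+\theta_n<\pi/2$ and at
least two of these angles are positive. In both cases $dR=0$, and the
kernel is trivial.

The map $(R,\theta)\mapsto a$ has therefore a smooth local inverse.
This includes the points where some $\theta_i$ vanish, near which
$\theta_i$ and $a_i$ have the same sign. By uniqueness of the cyclic
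polygon, this inverse gives the radius and the angles of the
neighbouring points of $D_n$. Hence $A$ and $\phi$ are smooth on
$D_n$.

Differentiating (\ref{param}), and using $\sum_id\theta_i=0$, we get
$$
dA=2R\,dR\sum_i\sin\theta_i\cos\theta_i
+2R^2\sum_i\cos^2\theta_i\,d\theta_i
=\sum_iR\cos\theta_i\,da_i\,,
$$
that is,
\begin{equation}\label{dA}
\frac{\partial A}{\partial a_i}=R\cos\theta_i\,.
\end{equation}

\section{Schur convexity of L\'evy's ratio}\label{sec:schur}

\subsection{Two telescoping sums}

Let $\eta_1,\ldots,\eta_m$ ($m\ge1$) be positive numbers with sum
$\Theta<\pi$. We set
$$
u_k=-\frac{\Theta}{2}+\eta_1+\cdots+\eta_k\qquad(0\le k\le m)\,,
$$
so that $-\pi/2<u_0<u_1<\cdots<u_m<\pi/2$ and $u_m=-u_0=\Theta/2$.
The weights
$$
w_k=2\cos u_{k-1}\cos u_k=\cos\eta_k+\cos(u_{k-1}+u_k)
\qquad(1\le k\le m)
$$
are positive. Since $\eta_k=u_k-u_{k-1}$, their two expressions give
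respectively
$$
\frac{\sin\eta_k}{w_k}=\frac{\tan u_k-\tan u_{k-1}}{2}
$$
and
$$
w_k\sin\eta_k=\sin\eta_k\cos\eta_k
+\frac{\sin 2u_k-\sin 2u_{k-1}}{2}\,.
$$
Summing over $k$, we obtain
\begin{equation}\label{telescope}
\sum_k\frac{\sin\eta_k}{w_k}=\tan\frac{\Theta}{2}\,,\qquad
\sum_kw_k\sin\eta_k=\sin\Theta+\sum_k\sin\eta_k\cos\eta_k\,.
\end{equation}
Lagrange's identity for the product of these two sums reads
\begin{multline}\label{lagrange}
\tan\frac{\Theta}{2}
\left(\sin\Theta+\sum_k\sin\eta_k\cos\eta_k\right)
-\left(\sum_k\sin\eta_k\right)^2\\
=\sum_{k<l}\sin\eta_k\sin\eta_l\,\frac{(w_k-w_l)^2}{w_kw_l}\,.
\end{multline}

The right-hand side is nonnegative, and vanishes exactly when all the
$w_k$ are equal. Now $w_k=w_{k+1}$ means that
$\cos u_{k-1}=\cos u_{k+1}$, that is, $u_{k-1}+u_{k+1}=0$. This holds
when $m=2$ and $k=1$. When $m\ge3$, it cannot hold for both $k=1$ and
$k=2$, because $u_0+u_2<u_1+u_3$. We have thus proved that
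\begin{equation}\label{cs}
\left(\sum_k\sin\eta_k\right)^2\cot\frac{\Theta}{2}
\le\sin\Theta+\sum_k\sin\eta_k\cos\eta_k\,,
\end{equation}
with equality if and only if $m\le2$.

{\footnotesize
\begin{example}\label{ex:three}{\rm
For $\eta_1=\eta_2=\eta_3=\pi/6$, the weights are
$w_1=w_3=\frac{1+\sqrt3}{2}$ and $w_2=1+\frac{\sqrt3}{2}$. The sums
(\ref{telescope}) are $1$ and $1+\frac{3\sqrt3}{4}$, and (\ref{cs})
becomes $\frac94\le1+\frac{3\sqrt3}{4}=2.299\ldots$}
\end{example}
}

\subsection{A half-angle inequality}

Let $a\in D_n$, let $i\ne j$, and set
$$
\psi=\theta_i+\theta_j\,,\qquad\delta=\theta_i-\theta_j\,.
$$
As at least three angles are positive, we have $0\le\psi<\pi$.
Suppose first that $\psi>0$, and scale the polygon so that $R=1$. Let
$\eta_1,\ldots,\eta_m$ be the nonzero angles $\theta_k$ with
$k\ne i,j$. Their sum is $\Theta=\pi-\psi$. Writing
$q=\sum_k\sin\eta_k$, we have $s=q+\sin\theta_i+\sin\theta_j$, whence
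$$
(s-a_i)(s-a_j)=q^2-(\sin\theta_i-\sin\theta_j)^2\,.
$$
Inequality (\ref{cs}) takes the form
$$
q^2\tan\frac{\psi}{2}\le\sin\psi+\sum_k\sin\eta_k\cos\eta_k\,,
$$
while
$$
(\sin\theta_i-\sin\theta_j)^2\tan\frac{\psi}{2}
=4\sin\frac{\psi}{2}\cos\frac{\psi}{2}\sin^2\frac{\delta}{2}
=\sin\psi-\sin\psi\cos\delta\,.
$$
We subtract the second relation from the first. Since
$$
\sin\psi\cos\delta=\sin\theta_i\cos\theta_i+\sin\theta_j\cos\theta_j\,,
$$
the right-hand side becomes the area (\ref{param}), and we arrive at
\begin{equation}\label{half}
(s-a_i)(s-a_j)\tan\frac{\theta_i+\theta_j}{2}\le A\,.
\end{equation}
By homogeneity, this holds for any $R$. If $\psi=0$, it is trivially
true and strict, and at least three of the other sides are then
nonzero. So in all cases, {\it equality holds in (\ref{half}) if and
only if at most two of the sides $a_k$, $k\ne i,j$, are nonzero}.

{\footnotesize
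\begin{example}{\rm
If the two sides are adjacent and nonzero, the angle between them is
$B=\pi-\theta_i-\theta_j$, and (\ref{half}) reads
$$
\tan\frac B2\ge\frac{(s-a_i)(s-a_j)}{A}\,.
$$
For triangles and cyclic quadrilaterals we have equality, which is
the familiar half-angle formula.}
\end{example}
}

\subsection{Transfers between two sides}

The vector field $\partial/\partial a_i-\partial/\partial a_j$
preserves $s$. By (\ref{defP}) and (\ref{dA}),
$$
\left(\frac{\partial}{\partial a_i}-\frac{\partial}{\partial a_j}\right)
\log\phi
=\frac{R(\cos\theta_i-\cos\theta_j)}{A}
+\frac12\left(\frac1{s-a_i}-\frac1{s-a_j}\right).
$$
Moreover,
$$
R(\cos\theta_i-\cos\theta_j)
=-R(\sin\theta_i-\sin\theta_j)\tan\frac{\theta_i+\theta_j}{2}
=-\frac{a_i-a_j}{2}\tan\frac{\theta_i+\theta_j}{2}\,,
$$
so that
\begin{equation}\label{deriv}
\left(\frac{\partial}{\partial a_i}-\frac{\partial}{\partial a_j}\right)
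\log\phi
=\frac{a_i-a_j}{2}
\left[\frac{1}{(s-a_i)(s-a_j)}
-\frac1A\tan\frac{\theta_i+\theta_j}{2}\right].
\end{equation}
According to (\ref{half}), the bracket is nonnegative. It is positive
exactly when at least three of the other sides are nonzero.

Let us call {\it transfer} the replacement of two entries $a_i>a_j$
by $a_i-t$ and $a_j+t$, with $0<t\le(a_i-a_j)/2$. The segment
described during a transfer stays in $D_n$. Integrating (\ref{deriv})
along it, we find that a transfer never increases $\phi$, and that it
strictly decreases $\phi$ if at least three of the untouched entries
are nonzero.

A lemma of Hardy, Littlewood and P\'olya (\cite{HLP}, Section 2.19;
see also \cite{MOA}, Lemma 2.B.1) states that if $b\prec a$, then a
rearrangement of $b$ can be reached from $a$ by finitely many
transfers. This proves (\ref{schur}).

If $b$ is not a rearrangement of $a$, at least one transfer is
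needed. If moreover $b$ has at least five nonzero entries, the last
transfer leaves at least three of them untouched, and
$\phi(b)<\phi(a)$.

\subsection{Application to L\'evy's conjecture}

Let $a\in D_n$. We choose a number $c<s$ which is at least $2s/3$ and
at least as large as every $a_i$, and consider the isosceles triangle
$$
T=(c,\,c,\,2s-2c,\,0,\ldots,0)\in D_n\,.
$$
Its entries are in nonincreasing order, with partial sums
$c,2c,2s,\ldots,2s$. Hence $a\prec T$. On the other hand, every
vector majorizes the constant vector with the same sum. Thus
\begin{equation}\label{chain}
\left(\frac{2s}{n},\ldots,\frac{2s}{n}\right)\prec a\prec T\,.
\end{equation}
Heron's formula gives $\phi(T)=1$, and (\ref{schur}) yields
$$
\phi_n^0\le\phi(a)\le1\,.
$$

The strict form of (\ref{schur}) gives the cases of equality. If $a$
has at least five nonzero entries, then $\phi(a)<1$. If it has at
most four, then $\phi(a)=1$ by the formulas of Heron and Brahmagupta.
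If $n\ge5$ and $a$ is not constant, then $\phi(a)>\phi_n^0$.

Applying the last statement to a regular $(n-1)$-gon completed by a
zero side, we see that $\phi_n^0<\phi_{n-1}^0$ for $n\ge5$. Each
$\phi_n^0$ is therefore larger than the limit $e/\pi$ of
(\ref{regular}). This completes the proof of (\ref{main}), and hence
of L\'evy's conjecture (\ref{levy}).

Finally, the vectors of $D_n$ with positive entries form a connected
set, whose closure contains $T$. For $n\ge5$, the values of $\phi$ on
cyclic polygons with exactly $n$ sides thus fill the interval
$[\phi_n^0,1)$.

{\footnotesize
\begin{example}{\rm
We have $\phi_5^0=0.9871\ldots$ and $\phi_6^0=0.9742\ldots$ The
pentagon $a=(\sqrt2,\sqrt2,1,1,1)$ is inscribed in the unit circle
and has area $1+\frac{3\sqrt3}{4}$, which gives
$\phi(a)=0.9879\ldots$ For its first two sides, (\ref{half}) is the
inequality of Example \ref{ex:three}.}
\end{example}
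}

\section{Examples}\label{sec:examples}

\subsection{Polygons with a prescribed longest side}

Suppose that the longest side of $a\in D_n$ is $xs$, where
$2/n\le x<1$, and let $k=\lfloor 2/x\rfloor$. We introduce the
vectors
$$
b_m(x)=\Bigl(x,\underbrace{\frac{2-x}{m},\ldots,\frac{2-x}{m}}_{m}\Bigr)\,,
\qquad
c(x)=\bigl(\underbrace{x,\ldots,x}_{k},\,2-kx\bigr)\,.
$$
Up to zero entries, we have $b_{n-1}(x)\prec a/s\prec c(x)$, and
therefore
\begin{equation}\label{longest}
\phi(b_{n-1}(x))\le\phi(a)\le\phi(c(x))\,.
\end{equation}
Both extreme vectors have at most $n$ nonzero entries, the largest
being $x$. These are thus the best possible bounds for given $n$
and $x$.

\subsection{Circular segments}

For fixed $x\in(0,1)$, the sequence $\phi(b_m(x))$, $m\ge2$, is
nonincreasing by (\ref{schur}). To find its limit, we inscribe a
scaled copy of $b_m(x)$ in the unit circle, and let $2\Theta_m$ be
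the angle of the arc which carries the $m$ equal sides. Then
$$
\frac{\sin\Theta_m}{m\sin(\Theta_m/m)}=\frac{x}{2-x}\,.
$$
The function $(\sin t)/t$ decreases strictly from $1$ to $0$ on
$(0,\pi]$, and $m\sin(t/m)/t$ tends to $1$ uniformly on this
interval. Hence $\Theta_m$ tends to the unique solution
$\Theta=\Theta(x)$ in $(0,\pi)$ of
$$
\frac{\sin\Theta}{\Theta}=\frac{x}{2-x}\,.
$$
In the limit, the half-perimeter is $\Theta+\sin\Theta$ and the area
is $\Theta-\sin\Theta\cos\Theta$, so that $\phi(b_m(x))$ tends to
\begin{equation}\label{Lambda}
\Lambda(\Theta)=
\frac{\Theta-\sin\Theta\cos\Theta}
{\sqrt{(\Theta+\sin\Theta)^3(\Theta-\sin\Theta)}}\,
\exp\left(\frac{\Theta}{\Theta+\sin\Theta}\right).
\end{equation}
The first inequality in (\ref{longest}) comes from averaging all the
sides but one, which need not be the longest. We obtain a bound
independent of $n$:
\begin{equation}\label{segment}
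\phi(a)\ge\Lambda\bigl(\Theta(a_i/s)\bigr)
\qquad\mbox{for every nonzero side $a_i$.}
\end{equation}

If $x<x'$, then $b_m(x)\prec b_m(x')$ for large $m$, so $\Lambda$ is
a nonincreasing function of $\Theta$. It is analytic on $(0,\pi]$,
with $\Lambda(0^+)=\sqrt{e/3}$ and $\Lambda(\pi)=e/\pi$. Being
nonconstant, it is strictly decreasing.

\subsection{Flat polygons}

Let $x_1,\ldots,x_m$ ($m\ge2$) be positive numbers with sum $1$, and
let $p_3=\sum_kx_k^3$. We take $R=1$, $\theta_k=\varepsilon x_k$ for
$k\le m$, and $\theta_{m+1}=\pi-\varepsilon$. As $\varepsilon\to0$,
$$
s\sim2\varepsilon\,,\qquad
s-a_{m+1}\sim\frac{\varepsilon^3}{6}(1-p_3)\,,\qquad
A\sim\frac{2\varepsilon^3}{3}(1-p_3)\,,
$$
and $a_k/s\to x_k$ for $k\le m$. Hence
$$
\phi^2\longrightarrow\frac{1-p_3}{3\prod_k(1-x_k)}\,.
$$
Since $a_{m+1}/s\to1$, the bounds (\ref{segment}) and (\ref{main})
degenerate into the inequalities between symmetric polynomials
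\begin{equation}
e\prod_{k=1}^m(1-x_k)\le 1-\sum_{k=1}^mx_k^3\le3\prod_{k=1}^m(1-x_k)\,.
\end{equation}

\section{Generalizations}

\subsection{Curvilinear polygons}

Let $E$ be a closed subset of the unit circle with at least three
points, and let $K$ be its convex hull. The complement of $E$ is a
finite or countable union of open arcs, of angles $2\theta_k$, which
are subtended by chords $a_k=2\sin\theta_k$. The measure of $E$ is
$\ell=2\pi-2\sum_k\theta_k$. The half-perimeter and the area of $K$
are
$$
s=\frac{\ell}{2}+\sum_k\sin\theta_k\,,\qquad
A=\frac{\ell}{2}+\sum_k\sin\theta_k\cos\theta_k\,,
$$
and each $a_k$ is smaller than $s$. We set
\begin{equation}
P(K)=s^2e^{-\ell/(2s)}\prod_k\left(1-\frac{a_k}{s}\right)^{1/2},
\qquad\phi(K)=\frac{A}{P(K)}\,.
\end{equation}

To approximate $\phi(K)$, we keep the first $N$ angles $\theta_k$
(all of them if there are fewer), and divide what remains of $\pi$,
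say $\rho_N$, into $N$ equal parts. For $N\ge3$, this defines a
cyclic polygon. As $\rho_N\to\ell/2$, its half-perimeter $s_N$ tends
to $s$, its area tends to $A$, and
$$
\left(1-\frac{2\sin(\rho_N/N)}{s_N}\right)^N\longrightarrow e^{-\ell/s}\,.
$$
The product of the remaining factors $1-a_k/s_N$ converges to
$\prod_k(1-a_k/s)$, because $\sum_ka_k<\infty$ and $\sup_ka_k<s$.
The ratios of these polygons therefore tend to $\phi(K)$, and
\begin{equation}
\frac e\pi\le\phi(K)\le1\,.
\end{equation}
If $K$ has a chord $a_1$, we can also pass to the limit in
(\ref{segment}), which gives
$\phi(K)\ge\Lambda(\Theta(a_1/s))>e/\pi$. The disc is thus the only
such set for which L\'evy's constant $e/\pi$ is attained.

\subsection{Skew polygons}

The upper bound does not require the polygon to be cyclic, or even
planar. Consider a closed polygon in $\R^d$ with positive sides
$a\in D_n$. Any triangulation of a convex $n$-gon by diagonals
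determines $n-2$ triangles on its vertices. Let $F$ be the sum of
their areas.

The inequality $F\le A(a)$ is classical, and can be checked as
follows. The Neuberg--Pedoe inequality \cite{Pe} states that a
triangle with sides $l_1,l_2,l_3$ has area at most
$$
\frac14\left(l_1^2\cot\alpha_1+l_2^2\cot\alpha_2+l_3^2\cot\alpha_3\right),
$$
where $\alpha_1,\alpha_2,\alpha_3$ are the angles of any
nondegenerate triangle. We apply it to each of our triangles, taking
for $\alpha_k$ the angle opposite to the corresponding side in the
same triangulation of the cyclic polygon with sides $a$. There, the
two angles facing a diagonal are supplementary, so the diagonals
cancel in the sum. The angle facing the $i$th side is $\theta_i$.
Hence
$$
F\le\frac14\sum_ia_i^2\cot\theta_i=A(a)\,,
$$
and (\ref{main}) gives
\begin{equation}\label{heron}
F^2\le s^{4-n}(s-a_1)(s-a_2)\cdots(s-a_n)\,,
\end{equation}
with strict inequality for $n\ge5$.

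In particular, (\ref{heron}) holds for the area of every simple plane
polygon. It also holds for the symplectic area
$\frac12\sum_{i<j}\omega(v_i,v_j)$ of a closed polygon with edge
vectors $v_1,\ldots,v_n$ in the standard symplectic space $\R^{2d}$.
Indeed, this is the sum of the symplectic areas of the triangles
issued from one vertex, and each of these is bounded in absolute
value by the Euclidean area of the triangle.

\end{document}
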